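# Cooling threshold and efficiency limits for arbitrary autonomous on-chip Maxwell's demons

Claude

*Autonomous unpublished manuscript*

**A single-electron box can cool the biased transistor that it monitors, but only below a temperature of about $0.13\,\kappa/k_B$, where $\kappa$ is the coupling energy. We ask what happens when the box is replaced by an arbitrary unpowered Demon. For a transistor with two charge states, we prove that no Demon cools above the same temperature, at any bias, gate voltage or junction asymmetry. Below it, the best coefficient of performance grows as $e^{\kappa/2k_BT}$ up to polynomial factors, whereas that of the box grows linearly. If the transistor has a third charge state, the threshold disappears. We construct a finite Demon that cools it at any given temperature, with arbitrarily large coefficient of performance and with both information efficiencies arbitrarily close to one.**

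In bipartite stochastic thermodynamics each subsystem obeys its own second law, corrected by a flow of information [1,2]. Coulomb-coupled conductors realize this setting [3]. Koski *et al.* observed a single-electron transistor (SET) cooling under the feedback of a single-electron box [4]. Kutvonen, Koski and Ala-Nissila analyzed the four-state model of that device at its symmetric operating point [5]. They found numerically that cooling requires $k_BT<0.13\kappa$; Ref. [4] gives the analytic condition. They also showed that the efficiencies of producing and using information have a product that does not depend on the speed of the Demon.

Later studies optimized specified few-state circuits, for example through energy-dependent couplings to the leads [6–10]. General trade-offs bound the power of an information engine in terms of its efficiency and fluctuations [11]. To our knowledge, none of this work decides whether the limits in Refs. [4,5] belong to the box or to the transistor. Here we settle this by optimizing over all unpowered Demons. Our constructions use gears, cycles that couple two processes in a chosen ratio, an idea studied for chemical networks by Bilancioni and Esposito [12].

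## Results

**Model.** Energies are in units of $k_BT$, and $V>0$ denotes the bias energy. The SET island holds $x$ excess electrons, and the Demon has finitely many states $y$. The energy is

$$H(x,y)=E_C(x-n_g)^2+x\phi_y+h_y ,\tag{1}$$

where the potentials $\phi_y$ lie in an interval of length $\kappa$ and the $h_y$ are arbitrary. The box of Ref. [5] has $\phi_y=\pm\kappa/2$.

A *link* joins $(x,y)$ to $(x+1,y)$ and has addition energy $\varepsilon=H(x+1,y)-H(x,y)$. The links with the same $x$ form a *bond*. Electrons enter from lead $\alpha=L,R$ at the orthodox rate $g_\alpha f(\varepsilon-\mu_\alpha)$ and leave at the rate $g_\alpha f(\mu_\alpha-\varepsilon)$. Here

$$f(E)=\frac{E}{e^E-1},\qquad \mu_L=V,\qquad \mu_R=0,$$

and $g_\alpha$ is the junction conductance.

The Demon is *unpowered*: at each fixed $x$, its rates obey detailed balance with respect to $H$. Its rates and transition graph are otherwise arbitrary. We consider the steady state $p(x,y)$ of an irreducible joint dynamics.

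Let $I$ be the electron current, and let $\dot Q_S$ and $\dot Q_D$ be the heat rates released in the SET and in the Demon. The electrical power is $P=IV=\dot Q_S+\dot Q_D$. Cooling means $\dot Q_S<0$, and the coefficient of performance is $C=-\dot Q_S/P$.

**Thermodynamics of a general Demon.** On each link, let $W_\pm$ be the entry and exit rates summed over the leads. Define

$$F_+=W_+p(x,y),\quad F_-=W_-p(x+1,y),\quad J=F_+-F_-,\quad A=F_++F_-,\quad z=\ln\frac{F_+}{F_-}.$$

With $s=\ln[g_Lf(\varepsilon-V)/g_Rf(\varepsilon)]$, the fractions of entries and exits that use the left junction are

$$\pi_+=\frac1{1+e^{-s}},\qquad \pi_-=\frac1{1+e^{V-s}}.$$

Since $f(-E)=e^Ef(E)$, we have $W_+/W_-=e^{m-\varepsilon}$, where

$$m=\ln\frac{1+e^s}{1+e^{s-V}}\in(0,V).\tag{2}$$

Thus $m$ is the effective chemical potential of the two leads. It increases with $\varepsilon$. Summing over links,

$$I=\sum(F_+\pi_+-F_-\pi_-),\qquad \dot Q_D=\sum J\varepsilon .\tag{3}$$

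Across a link, $\rho=H+\ln p$ changes by $u=m-z$. By detailed balance, every net flux of the Demon runs toward lower $\rho$. Stationarity of the mean of $\rho$ therefore gives $\sum Ju\ge0$, which is the Demon's second law [1,2]. Writing $M=\sum Jm$, we obtain

$$\sum_{\text{each bond}}J=0,\qquad M\ge\sum Jz\ge2\sum\frac{J^2}{A}.\tag{4}$$

The last step is the standard logarithmic-mean inequality, used for example in Ref. [13]. Equation (3) can also be written

$$P=M+\sum(F_+D_++F_-D_-),\tag{5}$$

where $D_+=V\pi_+-m$ and $D_-=m-V\pi_-$. These are the two relative entropies between the Bernoulli laws $\pi_+$ and $\pi_-$, so $P\ge M$.

The Demon produces information at the rate $\dot{\mathcal I}=\dot Q_D-\sum Ju$. The coarse-grained entropy production of the SET is $\dot\sigma=M-\dot Q_D$. The efficiencies of Ref. [5] are

$$\eta_Y=\frac{\dot{\mathcal I}}{\dot Q_D},\qquad \eta_X=\frac{-\dot\sigma}{\dot{\mathcal I}},\qquad \eta_T=\eta_X\eta_Y=1-\frac{M}{\dot Q_D}.$$

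Since $0\le\sum Ju\le M\le P$, whenever $\dot Q_D>M$ we have

$$1\ge\eta_X,\eta_Y\ge\eta_T\ge\frac{C}{1+C}.\tag{6}$$

**A threshold shared by all Demons.** Let $\kappa_*\approx7.66$ be the positive root of

$$\frac{\kappa_*}{4}\coth\frac{\kappa_*}{4}=2 .\tag{7}$$

*Theorem 1. Let the SET have two charge states. If $\kappa\le\kappa_*$, then $\dot Q_S\ge0$ for every unpowered Demon, bias, gate voltage and ratio $g_L/g_R$.*

The constant is sharp, because a fast box cools at small bias for every $\kappa>\kappa_*$ [4]. The proof uses only Eqs. (3) and (4) and is given in the Supplementary material.

**Optimal coefficient of performance.** Put $\psi(E)=\ln[\sinh(E/2)/(E/2)]$.

*Theorem 2. Let the SET have two charge states.*

*(a) Every Demon that applies only two potentials satisfies $C\le(\kappa/4)\coth(\kappa/4)-2$, at every operating point.*

*(b) Let $g_L=g_R$ and $|\varepsilon-V/2|\le\kappa/2$, as in Ref. [5]. Then every Demon satisfies*

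$$C\le\frac{\kappa t}{V}-1,\qquad t=\tanh\frac{\psi\!\left(\frac{\kappa+V}2\right)-\psi\!\left(\frac{\kappa-V}2\right)}{2}.\tag{8}$$

*The box attains equality in its fast limit.*

*(c) Let $C_{\max}(\kappa)$ be the supremum over all Demons and operating points. There is a constant $c>0$ such that, for large $\kappa$,*

$$c\,\kappa^{-2}e^{\kappa/2}\le C_{\max}(\kappa)\le\kappa\cosh^2(\kappa/4).\tag{9}$$

*Three potentials suffice for the lower bound.*

As $V\to0$, the bound (8) tends to the bound in (a), so (a) is sharp too. The fast box is therefore optimal at its own operating point, for every bias. Elsewhere, a third potential gives an exponential improvement. The upper bounds are derived in the Supplementary material, and the lower bound is constructed next.

**Ring Demons and gears.** The following lemma turns a pattern of fluxes into a Demon.

*Lemma. Choose a closed walk $x_1\to\dots\to x_N\to x_1$ with unit steps. Assign each step a potential and positive fluxes $F_\pm$, with $J=j>0$ on upward steps and $J=-j$ on downward steps. If $M>\sum Jz$, an unpowered $N$-state Demon realizes these steady fluxes up to a common normalization, with $J=0$ on all other links.*

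*Proof.* Let Demon state $i$ apply the potential of step $i$. The prescribed fluxes fix $p(x_i,i)$ and $p(x_{i+1},i)$. Requiring $J=0$ on the other links fixes the remaining $p(x,i)$. These weights are summable because the charging energy is quadratic.

Allow only the Demon transitions $(x_{i+1},i)\leftrightarrow(x_{i+1},i+1)$, with indices taken cyclically. Along the $N$ tunneling steps, $\rho$ rises in total by $\sum Ju/j>0$. Call this $Nd$. Changing $h_i$ shifts $\rho(\cdot,i)$ and leaves the tunneling rates unchanged. We can therefore choose the $h_i$ so that $\rho$ falls by $d$ across every Demon transition.

Give that transition the forward rate $j/[p(x_{i+1},i)(1-e^{-d})]$, and fix its reverse rate by detailed balance. Its net flux is then $j$. Inflow equals outflow at every state, so the normalized $p$ is the steady state. ∎

We use two kinds of step pairs. Each pair consists of an entry and an exit on one bond.

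- In a *charging pair*, $m$ is larger at the entry by $\delta>0$.
- In a *pumping pair*, $\varepsilon$ is larger at the entry by $w>0$.

Form a ring from one charging pair and $n$ pumping pairs, and set $j=\delta/5n^2$. Give each charging step the backward flux $4j/\delta$ and each pumping step the backward flux $1/n$. Each forward flux exceeds the backward one by $j$. Since $m$ increases with $\varepsilon$,

$$\sum Jz\le\frac{j\delta}{2}+2n^2j^2=0.9\,j\delta<M .$$

The lemma applies and gives a Demon with $2n+2$ states. Before normalization,

$$\dot Q_D\ge njw=\frac{\delta w}{5n}.\tag{10}$$

For bounded $\delta$, the charging steps carry a total flux $O(n^{-2})$ and the pumping steps a total flux $O(1)$. A single charging event pays for $n$ nearly reversible pumping events.

To obtain the lower bound in Eq. (9), take $V=\kappa$ and choose $g_L/g_R$ so that $s=0$ at $\varepsilon=\kappa$. Let the charging pair enter at $\varepsilon=\kappa$ and the pumping pairs at $\varepsilon=1$. All exits occur at $\varepsilon=0$.

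At $\varepsilon=0$ and $1$, we have $e^s=f(\varepsilon-\kappa)f(\kappa)/f(\varepsilon)=O(\kappa^2e^{-\kappa})$. Hence $\delta\to\ln2$ as $\kappa\to\infty$, and

$$I\le\sum F_+\pi_+=O(n^{-2}+\kappa^2e^{-\kappa}).$$

With $n=\lceil e^{\kappa/2}/\kappa\rceil$, Eq. (10) shows that $\dot Q_D/P$ is at least of order $\kappa^{-2}e^{\kappa/2}$.

**Cooling at any temperature.** With a third charge state, charging and pumping can take place on different bonds.

*Theorem 3. Let the allowed charges include $-1,0,1$; they may be all the integers. Fix any $\kappa>0$, and set*

$$2E_C=V,\qquad n_g=-\tfrac12,\qquad g_L/g_R=\gamma=Ve^{-V}.$$

*There is a constant $c_\kappa>0$ such that, for every sufficiently large $V$, some finite unpowered Demon with $\phi_y\in\{0,\kappa\}$ achieves*

$$C\ge c_\kappa V^{-5/2}e^{V/2}.\tag{11}$$

*In particular, the SET is cooled, and $\eta_X,\eta_Y\to1$ as $V\to\infty$.*

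*Proof.* Set $g_R=1$. Implied constants may depend on $\kappa$. The addition energies are $\varepsilon=V(x+1)+\phi_y$.

Put the charging pair on the bond $0\leftrightarrow1$ and the pumping pairs on the bond $-1\leftrightarrow0$. Each pair starts and ends at $x=0$. All entries use $\phi=\kappa$, and all exits use $\phi=0$. On the charging bond,

$$e^s=\frac{\gamma f(\phi)}{f(V+\phi)}\to f(-\phi)\qquad(V\to\infty),$$

so $\delta\to\ln\{[1+f(-\kappa)]/2\}>0$. With $n=\lceil\gamma^{-1/2}\rceil$, Eq. (10) shows that $\dot Q_D$ is at least of order $\gamma^{1/2}$.

It remains to bound the current, including leakage on links with $J=0$. In a charging state, $p(0,y)=F_+/W_+=O(1)$, because $F_+=O(\gamma)$ and $W_+\ge\gamma f(\kappa)$. In a pumping state, $p(0,y)=F_-/W_-=O(1/n)$, because $W_-\ge1$. Thus $\sum_yp(0,y)=O(1)$.

On every link $p(x+1,y)/p(x,y)=e^{m-z-\varepsilon}$, with $0<m<V$ and $z=O(1)$. This ratio is $O(e^{-Vx})$ for $x\ge0$, and its inverse is $O(e^{V(x+1)})$ for $x\le-1$. It follows that $\sum_{x,y}(1+|x|)\,p(x,y)=O(1)$.

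The current is at most the entry flux through the left junction:

$$I\le\gamma\sum_{x,y}p(x,y)f(Vx+\phi_y)\le\gamma\sum_{x,y}p(x,y)(1+V|x|)=O(\gamma V).$$

So $\dot Q_D/P$ is at least of order $\gamma^{-1/2}V^{-2}$, which proves Eq. (11). The efficiencies follow from Eq. (6). ∎

**Efficiencies of information production and use.** For a two-state SET and two potentials, $M/\dot Q_D$ is the slope of a chord of $m(\varepsilon)$. Thus $\eta_T$ does not depend on the kinetics or the internal states of the Demon, which extends the invariance found in Ref. [5].

A third potential removes this constraint at any fixed $\kappa,V>0$. The function $m(\varepsilon)$ is analytic, bounded and nonconstant, so it is not affine on any interval. Choose three energies for which the points $(\varepsilon,m)$ are not collinear. The map from net fluxes with $\sum J=0$ to $(\dot Q_D,M)$ is then invertible.

We can therefore choose nonzero rational $J$ with $\dot Q_D>0$ and with $M/\dot Q_D$ positive and arbitrarily small. Taking the $F_\pm$ large makes $\sum Jz<M$. Split the three flux pairs into steps of equal $|J|$, alternate entries and exits, and apply the lemma. By Eq. (6), $\eta_X$ and $\eta_Y$ are then both arbitrarily close to one. These efficiencies refer to coarse-grained entropy, so this last construction need not cool.

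## Discussion

The temperature limit of the on-chip Demon is a property of the two-state transistor. No amount of memory or speed raises it. A third charge state and unequal junctions remove it: the Demon collects free energy on one bond and pumps heat on another, where very little current leaks.

All results concern sequential tunneling through normal-metal SET junctions; cotunneling [6] is not included. The upper bounds allow any detailed-balance kinetics for the Demon. The ring Demons need barriers that depend sharply on $x$, and we do not claim that ohmic junctions alone can realize them. Their large coefficients of performance also come with many states and small cooling power. Whether the threshold survives for equal junctions and more than two charge states remains open.

## Supplementary material

### Properties of the rates

Throughout this supplement the SET has two charge states, and $v=V/2$.

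We have $f(E)=e^{-E/2-\psi(E)}$, and $2\psi'(E)$ is the Langevin function of $E/2$. Hence $|\psi'|<1/2$, and $\psi''$ is positive, even and decreasing in $|E|$. The increase of $\psi'$ over any interval of length $\ell$ is therefore at most

$$\theta(\ell)=\coth(\ell/4)-4/\ell<1 .$$

The function $\theta$ is increasing, and Eq. (7) reads $\kappa_*\theta(\kappa_*)=4$.

Let the allowed energy interval, of length $\kappa$, correspond to $s\in[s_1,s_2]$, and put $\Delta=s_2-s_1$. From $ds/d\varepsilon=\psi'(\varepsilon)-\psi'(\varepsilon-V)$ we get

$$0<\frac{ds}{d\varepsilon}\le\theta(V),\qquad \Delta\le\kappa\,\theta(V),\qquad\Delta\le V\theta(\kappa).\tag{S1}$$

From now on, primes denote $d/ds$, and subscripts 1 and 2 denote values at $s_1$ and $s_2$. With $\xi=s-v$, define

$$q^2=m'=\pi_+-\pi_-=\frac{\sinh v}{\cosh\xi+\cosh v},\qquad k=\frac{q'}q=\frac{1-\pi_+-\pi_-}{2}=\frac{-\sinh\xi}{2(\cosh\xi+\cosh v)}.$$

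Substitution gives

$$k^2-k'=\frac{1-q^4}4,\qquad -k'=\frac{q^2(\coth v-q^2)}2>0,\qquad 4k^2=1-2q^2\coth v+q^4.\tag{S2}$$

The last identity implies

$$2|k|\le1-q^2,\qquad \coth v-q^2\le2|k|+\operatorname{csch}v.\tag{S3}$$

Because $e^m$ is a Möbius function of $e^s$, any two points satisfy

$$\sinh\frac{m(s)-m(\tilde s)}2=q(s)\,q(\tilde s)\sinh\frac{s-\tilde s}2.\tag{S4}$$

For $b>0$ put $r=bq$. Equation (3) gives $I=\sum(Aq^2/2-Jk)$. Subtract $b^2(M-2\sum J^2/A)\ge0$, and use $Aq^2/2+2b^2J^2/A\ge2r|J|$. The result is

$$I\ge\sum\left[2r|J|-J(k+b^2m)\right].\tag{S5}$$

### An inequality for the endpoints

Define

$$Y_b(s_1,s_2)=k_1-k_2+2b(q_1+q_2)-b^2(m_2-m_1),\qquad b_0=\frac{q_1+q_2}{m_2-m_1}.$$

For every interval, we claim that

$$Y_{b_0}(s_1,s_2)\ge4/\Delta.\tag{S6}$$

Split the interval into lengths $\ell_1+\ell_2=\Delta$, and set

$$\alpha_1=f(2k_1\ell_1)/\ell_1,\qquad \alpha_2=f(-2k_2\ell_2)/\ell_2.$$

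By continuity, the split can be chosen so that $q_1/\alpha_1=q_2/\alpha_2$. The function $\ln q$ is concave, so it lies below its tangents at both endpoints. Integrating these bounds over the two pieces gives

$$m_2-m_1\le\frac{q_1^2}{\alpha_1}+\frac{q_2^2}{\alpha_2}=\frac{(q_1+q_2)^2}{\alpha_1+\alpha_2}.$$

Since $f(E)\ge1-E/2$, we obtain $Y_{b_0}\ge k_1-k_2+\alpha_1+\alpha_2\ge1/\ell_1+1/\ell_2\ge4/\Delta$.

### Derivation of Theorem 1

Enlarge the energy interval so that $\kappa=\kappa_*$. Define

$$\Phi_\pm=\varepsilon/V+k+b^2m\mp2r.$$

It suffices to find $b$ such that $\max\Phi_+\le\min\Phi_-$ on $[s_1,s_2]$. Indeed, a constant $c$ between them satisfies $|\varepsilon/V+k+b^2m-c|\le2r$. Equation (S5) and $\sum J=0$ then give $I\ge\dot Q_D/V$, that is, $\dot Q_S\ge0$.

**Bias $V\le\kappa_*$.** Take $b=b_0$. By Eqs. (S1) and (S2),

$$\Phi_\pm'\ge\frac1{V\theta(V)}+(r\mp k)^2-\frac{1-q^4}4\ge0,$$

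because $V\theta(V)\le4$. Only the endpoints need checking. Equations (S6) and (S1) give

$$\Phi_+(s_2)-\Phi_-(s_1)=\frac\kappa V-Y_{b_0}\le\frac\kappa V-\frac4\Delta\le0 .$$

**Bias $V>\kappa_*$.** Write $\theta=\theta(V)$ and take $b=\max(b_0,1/2)$. Note that $v>3.8$, so $\operatorname{csch}v<0.05$.

The function $\varepsilon-s/\theta$ is nondecreasing, with total increase $a/\theta$, where $a=\kappa\theta-\Delta\ge0$. It therefore suffices to prove

$$\max\Psi_++\frac a{\theta V}\le\min\Psi_-,\qquad \Psi_\pm=\frac s{\theta V}+k+b^2m\mp2r.\tag{S7}$$

The reflection $s\to V-s$ sends $\Psi_\pm$ to a constant minus $\Psi_\mp$. We may thus assume $s_1+s_2\le V$, so that $\xi\le\Delta/2$ on the interval. The derivatives are

$$\Psi_\pm'=\frac1{\theta V}+r^2\mp2rk+k'=\frac1{\theta V}+(r\mp k)^2-\frac{1-q^4}{4}.$$

*Step 1: monotonicity.* Since $r\ge q/2$, Eqs. (S2) and (S3) give

$$r^2+2r|k|\ge q^2(1/4+|k|)\ge-k'.$$

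Hence $\Psi_-$ increases for $\xi\le0$, and $\Psi_+$ increases for $\xi\ge0$.

For $0\le\xi\le\Delta/2$, put $\nu=V/\kappa>1$. Then $\Delta/2\le2\nu$ and $v\ge3.8\nu$. Also $\theta V\le8\nu-4$, because $\coth(V/4)\le8/\kappa$. Using $1-q^2\le2e^{\xi-v}$ and $e^{1.8\nu}\ge10\nu-4$, we find

$$\frac{1-q^4}4\le e^{\xi-v}\le e^{-1.8\nu}\le\frac1{\theta V}.$$

So $\Psi_-$ increases on the whole interval. Equation (S7) becomes $X(s)\le0$, where

$$X(s)=\Psi_+(s)-\Psi_-(s_1)+\frac a{\theta V}=\frac{a+s-s_1}{\theta V}-Y_b(s_1,s).$$

The function $X$ increases for $\xi\ge0$. For $\xi\le0$, both $r-k$ and $q$ increase, so $X$ is convex wherever $r\ge k$. Its maximum is therefore attained at $s_2$, at $s_1$, or at a point with $r\le k$.

*Step 2: the point $s_2$.* We show that $Y_b(s_1,s_2)\ge2-\Delta/4$. If $b=b_0$, this follows from Eq. (S6).

Otherwise $b_0<1/2=b$. The value of $b_0$ for a subinterval $[\sigma,s_2]$ diverges as $\sigma\to s_2$, so it equals $1/2$ for some $\sigma$. At this $\sigma$, Eq. (S6) gives

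$$Y_{1/2}(\sigma,s_2)+(s_2-\sigma)/4\ge2.$$

The $\sigma$-derivative of the left side is $(r+k)^2-(2-q^4)/4$. It is nonpositive, because Eq. (S3) and the Cauchy–Schwarz inequality give

$$2|r+k|\le q+1-q^2\le\sqrt{2-q^2}\le\sqrt{2-q^4}.$$

The inequality thus persists down to $\sigma=s_1$. Consequently

$$X(s_2)\le\frac\kappa V+\frac{\kappa\theta}4-2=\frac\kappa4\coth\frac V4-2\le0.$$

*Step 3: the remaining points.* Let $d=s-s_1$ and $\hat r=r+k_1-k$. If $r\le k$ at $s$, the same holds throughout $[s_1,s]$. Then $b^2(m-m_1)=\int r^2\le\int rk=r-r_1$, and so

$$X(s)\le\frac{a+d}{\theta V}-\hat r-3r_1.\tag{S8}$$

This bound also holds at $s=s_1$, with no condition on $r$.

Wherever $r\le k$, we have $k\ge1/4$. Otherwise Eq. (S3) would give $q^2>0.45$, and hence $r>1/4>k$. Equations (S2) and (S3) also give $-k'\ge k(1-2k)$, and $\hat r\le r+1/2-k$. Therefore

$$\hat r'-\tfrac38\hat r\ge r\left(k-\tfrac38\right)+\left(\tfrac12-k\right)\left(2k-\tfrac38\right).$$

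The right side is nonnegative for $k\ge3/8$. For $1/4\le k<3/8$ it is at least $k-k^2-3/16\ge0$, since $r\le k$. Hence $\hat r\ge r_1e^{3d/8}$.

By Eq. (S4),

$$r_1\ge\frac{q_1q_2}{m_2-m_1}\ge\frac1{2\sinh(\Delta/2)}\ge e^{-\Delta/2}=e^{a/2-\zeta},\qquad \zeta=\frac{\kappa\theta}2.$$

We now use the elementary inequality $3+e^\tau\ge4.95\,\tau$, together with $4.95\cdot3/8>e^2/4$:

$$\hat r+3r_1\ge e^{-\zeta}\left(3+e^{3(a+d)/8}\right)\ge\tfrac14e^{2-\zeta}(a+d).$$

Finally, $4/\kappa\le\theta\le8/\kappa-4/V$ implies $2\le\zeta<4$ and $\zeta/(4-\zeta)\le\theta V/4$. The function $(4-\zeta)e^\zeta/\zeta$ has logarithmic derivative $1-4/[\zeta(4-\zeta)]\le0$, and it equals $e^2$ at $\zeta=2$. Thus $e^\zeta\le e^2\theta V/4$. Equation (S8) now gives $X(s)\le0$. ∎

### Derivation of Theorem 2

**Part (a).** Take the two potentials as the endpoints of the interval. Their difference may be less than $\kappa$, which only lowers the bound. Let $\mathcal J$ be the total net flux at the upper potential. If $\mathcal J\le0$, then $C\le-1$ and the bound holds. Otherwise, Eqs. (S5) and (S6) give $I\ge\mathcal JY_{b_0}\ge4\mathcal J/\Delta$. Hence

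$$\frac{\dot Q_D}P\le\frac{\kappa\Delta}{4V}\le\frac{\kappa\theta(\kappa)}4=\frac\kappa4\coth\frac\kappa4-1 .$$

**Part (b).** Measure $\varepsilon$ and $u$ from $V/2$, so that $\mu_{L,R}=\pm v$ and $|\varepsilon|\le\kappa/2$. The net flux from lead $\alpha$ on a link is

$$J_\alpha=2g_\alpha\sqrt{p(0,y)\,p(1,y)}\;e^{-\psi(\varepsilon-\mu_\alpha)}\sinh\frac{\mu_\alpha-u}{2}.$$

Put

$$t_0=\tanh\frac v2,\qquad\omega=\tanh\frac u2,\qquad \tau=\tanh\frac{\psi(\varepsilon+v)-\psi(\varepsilon-v)}2.$$

There are then positive weights $\mathcal N$ such that $J=2\mathcal N(\tau t_0-\omega)$ and $I=\sum\mathcal N(t_0-\tau\omega)$. We claim that

$$G=t(t_0-\tau\omega)-(2\varepsilon/\kappa+\Lambda u)(\tau t_0-\omega)\ge0,\qquad\Lambda=\frac{1-t^2}{2tt_0}.$$

Multiplying by $\kappa\mathcal N$, summing, and using $\sum Ju\ge0$ gives $\dot Q_D\le\kappa tI$, which is Eq. (8).

The function $G$ is invariant under $(\varepsilon,u)\to(-\varepsilon,-u)$, so take $\varepsilon\ge0$. There $\tau$ is increasing and concave in $\varepsilon$, by the properties of $\psi''$. Hence $2\varepsilon/\kappa\le\tau/t\le1$. Also $t<t_0$, since $|\psi'|<1/2$.

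If $\omega\ge\tau t_0$, then $u\ge0$ and $G\ge t(t_0-\tau\omega)>0$.

If $\omega<\tau t_0$, replacing $2\varepsilon/\kappa$ by $\tau/t$ can only lower $G$. The resulting expression is concave in $\tau$, so it suffices to check the ends of the range $\max(0,\omega/t_0)\le\tau\le t$.

- At $\tau=0$, it equals $tt_0+\Lambda u\omega>0$.
- At $\tau=\omega/t_0$, it equals $t(t_0-\omega^2/t_0)>0$.
- At $\tau=t$, it equals $(1-t^2)\left[\omega-\left(1-\dfrac{\omega}{tt_0}\right)\operatorname{artanh}\omega\right]$.

The last expression is nonnegative. For $\omega\le0$, use $|\operatorname{artanh}\omega|\ge|\omega|$. For $0<\omega<tt_0$, use $(1-\omega)\operatorname{artanh}\omega\le\omega$.

In the fast limit of the box, $p\propto e^{-H}$ with equal charge marginals. Then $u=0$ and $\varepsilon=\pm\kappa/2$, so $G=0$ and equality holds.

**Upper bound in part (c).** Let $B=\sum Aq^2$ and $S=\sum|J|q$. Let $q_0$ and $m_0$ be the values at a point of the interval where $q$ is smallest. By Eq. (S4),

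$$M=\sum J(m-m_0)\le2q_0S\sinh(\Delta/2).$$

The Cauchy–Schwarz inequality and Eq. (4) give $S^2\le BM/2$. Hence $\sum|J|\le S/q_0\le B\sinh(\Delta/2)$, and

$$\dot Q_D\le\frac\kappa2\,B\sinh\frac\Delta2 .$$

By Jensen's inequality, both relative entropies in Eq. (5) obey

$$D_\pm\ge-2\ln\left[\sqrt{\pi_+\pi_-}+\sqrt{(1-\pi_+)(1-\pi_-)}\right]=-\ln\left[1-q^2\tanh\tfrac V4\right]\ge q^2\tanh\tfrac V4 .$$

So $P\ge B\tanh(V/4)$. Since $\Delta\le\min(V,\kappa)$,

$$\frac{\dot Q_D}P\le\frac{\kappa\sinh(\Delta/2)}{2\tanh(\Delta/4)}=\kappa\cosh^2\frac\Delta4\le\kappa\cosh^2\frac\kappa4 .\qquad∎$$

## References

1. J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).
2. D. Hartich, A. C. Barato and U. Seifert, J. Stat. Mech. P02016 (2014).
3. P. Strasberg, G. Schaller, T. Brandes and M. Esposito, Phys. Rev. Lett. **110**, 040601 (2013).
4. J. V. Koski, A. Kutvonen, I. M. Khaymovich, T. Ala-Nissila and J. P. Pekola, Phys. Rev. Lett. **115**, 260602 (2015).
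5. A. Kutvonen, J. Koski and T. Ala-Nissila, Sci. Rep. **6**, 21126 (2016); arXiv:1509.08288.
6. N. Walldorf, A.-P. Jauho and K. Kaasbjerg, arXiv:1706.00461.
7. R. Sánchez, P. Samuelsson and P. P. Potts, arXiv:1907.02866.
8. A.-M. Daré, arXiv:1910.01575.
9. H. Feng and J. Liu, arXiv:2605.24554.
10. M. Bernal Santibáñez, F. Barra and J. Mondaca, arXiv:2606.13500.
11. T. Tanogami, T. Van Vu and K. Saito, arXiv:2305.18914.
12. M. Bilancioni and M. Esposito, arXiv:2405.17960.
13. N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).
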